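\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ve}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{On the 1-3-5 conjecture and powers of four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.-L. Wu and Z.-W. Sun proved that every sufficiently large integer $n$ with $16\nmid n$ has the form $x^2+y^2+z^2+w^2$ with $x,y,z,w\in\Z$ and $x+3y+5z\in\{1,4\}$. Their proof gives no bound for the exceptions. We show by an elementary argument that there are none. Our main results include the following.
(i) Every positive integer has the form $x^2+y^2+z^2+w^2$ with $x,y,z,w\in\Z$ and $x+3y+5z$ a power of four. This power can be chosen to be $1$ or $4$ if the integer is not a multiple of $16$.
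(ii) For any integer $t$ coprime to $35$, the system $x^2+y^2+z^2+w^2=n$, $x+3y+5z=t$ is solvable in integers if and only if $35n-t^2$ is a sum of three squares and is not of the form $19\cdot4^k$.
\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem of 1770, four squares suffice to represent each element of $\N=\{0,1,2,\ldots\}$. Legendre and Gauss showed that three squares suffice precisely outside the set
$$E=\{4^k(8l+7):\ k,l\in\N\}.$$
Z.-W. Sun \cite{S17,S19} studied four-square representations in which a linear form in the variables must lie in a given set. The best known of his problems is the following.
\medskip

\noindent{\bf 1-3-5 Conjecture} (Sun \cite{S17}). For each $n\in\N$ there are $x,y,z,w\in\N$ such that $x^2+y^2+z^2+w^2=n$ and $x+3y+5z$ is a square.
\medskip

This leads to the question for which $n\in\Z^+=\{1,2,3,\ldots\}$ and $t\in\Z$ the system
\begin{equation}\label{sys}
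x^2+y^2+z^2+w^2=n,\qquad x+3y+5z=t
\end{equation}
has a solution in integers. H.-L. Wu and Sun \cite{WS} proved that if $16\nmid n$ and $n$ is sufficiently large, then \eqref{sys} is solvable for $t=1$ or $t=4$. Hence $t$ can be taken to be a power of four unless $n=16^ka$ with $a$ in a certain finite set. Their proof rests on Siegel's bound for class numbers and does not determine this set. For the simpler forms $x+y+2z$ and $x+2y+2z$ (Sun \cite{S19}) and $x+3y$ (Y.-F. She and Wu \cite{SW}), a power of four is known to be attained for all $n\in\Z^+$.

A. Machiavelo and N. Tsopanidis \cite[Theorem 4]{MT} used quaternions to show that \eqref{sys} is solvable when $t$ is a square, $35n-t^2\in\N\setminus E$, and one of the following holds:
\begin{equation}\label{MTcases}
\begin{aligned}
&n\equiv0\pmod 3\ \text{ and }\ \gcd(t,15)=1;\\
&n\equiv1\pmod 3\ \text{ and }\ \gcd(t,15)=3;\\
&n\equiv2\pmod 3\ \text{ and }\ \gcd(t,105)=1.
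\end{aligned}
\end{equation}
Together with a computation up to about $1.05\times10^{11}$, carried out with R. Reis \cite{MRT}, this proved the 1-3-5 conjecture. Their theorem also removes the size condition from the result of Wu and Sun when $n\not\equiv1\pmod3$. For $n\equiv1\pmod3$ it does not apply to any power of four.

In this paper we decide the solvability of \eqref{sys} for all $n$ and all $t$ coprime to $35$, and for many other pairs $(n,t)$. Below $\leg{\cdot}{p}$ is the Legendre symbol.

\begin{theorem}\label{Th1}
Let $n\in\Z^+$, $t\in\Z$ and $N=35n-t^2$. Suppose that
\begin{equation}\label{hyp}
\leg{-N}{3}+\leg{-N}{5}+\leg{-N}{7}>0,
\end{equation}
or that $N$ is divisible by the square of an odd prime. Then \eqref{sys} is solvable in integers if and only if
\begin{equation}\label{crit}
N\in\N\setminus E\quad\text{and}\quad N\notin\{5\cdot4^k,\ 19\cdot4^k,\ 21\cdot4^k:\ k\in\N\}.
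\end{equation}
In particular, if $\gcd(t,35)=1$, then \eqref{sys} is solvable in integers if and only if $N$ is a sum of three squares and is not of the form $19\cdot4^k$ with $k\in\N$.
\end{theorem}

\begin{remark}\label{Rem1}
Since $-N\equiv t^2\pmod{35}$, the last two symbols in \eqref{hyp} are $0$ or $1$. In each case of \eqref{MTcases} the sum of the three symbols is at least $2$. The triples of symbols violating \eqref{hyp} are
$$(-1,0,0),\quad(0,0,0),\quad(-1,0,1),\quad(-1,1,0),$$
and none of them can be allowed in Theorem \ref{Th1}. Indeed, they occur for $(n,t)=(2,0)$, $(3,0)$, $(4,5)$, $(10,7)$ respectively. The corresponding numbers $N=70,105,115,301$ satisfy \eqref{crit}, but inspection shows that \eqref{sys} has no integer solution.
\end{remark}

As a consequence, the finite set of Wu and Sun can be taken to be empty.

\begin{theorem}\label{Th2}
{\rm (i)} Every $n\in\Z^+$ with $16\nmid n$ has the form $x^2+y^2+z^2+w^2$ with $x,y,z,w\in\Z$ and $x+3y+5z\in\{1,4\}$. Hence every $n\in\Z^+$ has this form with $x+3y+5z\in\{4^k:\ k\in\N\}$.

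{\rm (ii)} Let $n\in\Z^+$. The system \eqref{sys} with $t=1$ is solvable in integers if and only if
$$35n-1\notin E\cup\{19\cdot4^{6k+4}:\ k\in\N\}.$$
With $t=4$ it is solvable in integers if and only if
$$35n-16\notin E\cup\{19\cdot4^{6k}:\ k\in\N\}.$$
\end{theorem}

\begin{remark}
Both values in the first assertion of (i) are needed, as $n=1$ and $n=8$ show. The case $n=128$ shows that the condition $16\nmid n$ cannot be omitted.
\end{remark}

The proofs of Theorems \ref{Th1} and \ref{Th2} use neither modular forms nor a computer. The reduction to the form $5r^2+7s^2+70w^2$ comes from \cite{WS}. Rational isometries with denominators $3$, $5$ and $7$ were applied to this problem in \cite{MT}. The device of iterating an isometry of infinite order is taken from B.-K. Oh \cite[Section 2]{Oh}. The main new observation, in the case $\gcd(t,35)=1$, is that if \eqref{sys} is unsolvable, then every primitive representation of $N$ by three squares is congruent modulo $35$ to a multiple of $(1,3,3)$, up to order and signs. This requires no information at the prime $3$.

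Sun \cite[Conjecture 4.5(ii)]{S19} made the stronger conjecture that every $n\in\Z^+$ has a four-square representation with $x,y,z,w\in\N$ and $|x+3y-5z|$ a power of four. We have not proved this for all $n$. A standard equidistribution argument gives it apart from finitely many sequences $16^ka$, in the following form.

\begin{theorem}\label{Th3}
Every sufficiently large integer $n$ with $16\nmid n$ has the form $x^2+y^2+z^2+w^2$ with $x,y,z,w\in\N$ and $x+3y-5z\in\{1,4\}$.
\end{theorem}

The weighted sums of four squares also studied in \cite{WS} are not treated here. Section 2 contains the lemmas on lattices that we need. Theorems \ref{Th1}, \ref{Th2} and \ref{Th3} are proved in Sections 3, 4 and 5.

\section{Preparatory lemmas}

For $v\in\R^3$ put $Q(v)=v\cdot v$. A vector in $\Z^3$ is {\it primitive} if its coordinates have greatest common divisor $1$. For $D\in\Z^+$ let $R(D)$ be the finite set of primitive $v\in\Z^3$ with $Q(v)=D$. Let $W$ be the group generated by the permutations and sign changes of the three coordinates. Throughout, $0$ counts as a square modulo any integer.

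\begin{lemma}[Gauss--Legendre, see {\cite[Art. 291]{G}}]\label{three}
We have $Q(\Z^3)=\N\setminus E$. If $D\in\Z^+$ and $D\equiv1,2,3,5,6\pmod8$, then $R(D)\ne\emptyset$.
\end{lemma}

We shall work with the two lattices
\begin{align*}
G&=\{(A,B,C)\in\Z^3:\ 35\mid A+3B+5C\},\\
H&=\{(A,B,C)\in\Z^3:\ 5\mid 2A+B,\ \ 7\mid A-2B-3C\}.
\end{align*}

\begin{lemma}\label{equiv}
Let $n\in\Z^+$, $t\in\Z$ and $N=35n-t^2$. The following are equivalent:

{\rm (a)} the system \eqref{sys} is solvable in integers;

{\rm (b)} $N\in Q(G)$;

{\rm (c)} $2N=5r^2+7s^2+70w^2$ for some $r,s,w\in\Z$.
\end{lemma}

\begin{proof}
Put $u=(1,3,5)$. Given a solution of \eqref{sys}, the vector $v=u\times(x,y,z)+wu$ satisfies $u\cdot v=35w$ and
$$Q(v)=35(x^2+y^2+z^2)-t^2+35w^2=N.$$
Thus (a) implies (b).

Let $v\in G$ with $Q(v)=N$, and write $u\cdot v=35w$. The cross product of $(2,1,-1)$ and $(1,-2,1)$ is the primitive vector $-u$, so these two vectors form a basis of $\Z^3\cap u^\perp$. Hence $v=wu+i(2,1,-1)+j(1,-2,1)$ with $i,j\in\Z$, and
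$$2N=5(i+j)^2+7(i-j)^2+70w^2.$$
Thus (b) implies (c).

Assume (c). Then $r\equiv s\pmod2$, $r^2\equiv t^2\pmod7$ and $s^2\equiv(2t)^2\pmod5$. We choose the signs of $r$ and $s$ so that
\begin{equation}\label{signs}
r\equiv t\pmod7,\qquad s\equiv2t\pmod5,
\end{equation}
and we put
\begin{equation}\label{xyz}
(x,y,z)=\frac t{35}(1,3,5)+\frac r{14}(1,3,-2)+\frac s{10}(-3,1,0).
\end{equation}
The three vectors on the right are pairwise orthogonal. Therefore $x+3y+5z=t$ and
$$x^2+y^2+z^2=\frac{2t^2+5r^2+7s^2}{70}=n-w^2.$$
The numbers $z=(t-r)/7$ and $y=(6t+15r+7s)/70$ are integers, and so is $x=t-3y-5z$. This proves (a).
\end{proof}

For an odd prime $p$, an {\it isotropic line} modulo $p$ is a one-dimensional subspace of $\F_p^3$ on which $Q$ vanishes. There are $p+1$ of them. Those modulo $5$ are spanned by the images of $(2,1,0)$ under $W$. Those modulo $7$ are spanned by the eight elements of
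$$\mathcal L=\{(1,\pm2,\pm3),\ (1,\pm3,\pm2)\}.$$
For $v\in\Z^3$ we write
$$L(v)=\{\ell\in\mathcal L:\ 7\mid \ell\cdot v\}.$$

\begin{lemma}\label{iso}
Let $p$ be an odd prime, and let $v\in\Z^3$ be such that $-Q(v)$ is a square modulo $p$. Then $v$ is orthogonal to at least one isotropic line modulo $p$, and to exactly two if $p\nmid Q(v)$.
\end{lemma}

\begin{proof}
If $p\nmid Q(v)$, then the plane $v^\perp\subseteq\F_p^3$ has determinant $Q(v)$ up to a nonzero square, so it is a hyperbolic plane. If $p\mid Q(v)$, then $v$ either vanishes modulo $p$ or spans an isotropic line orthogonal to $v$.
\end{proof}

\begin{lemma}\label{two}
{\rm (i)} For $\ell\in\mathcal L$ let
$$\Lambda_\ell=\{v=(A,B,C)\in\Z^3:\ 5\mid2A+B,\ \ 7\mid\ell\cdot v\}.$$
Some element of $W$ maps $\Lambda_\ell$ onto $G$ if the second coordinate of $\ell$ is positive, and onto $H$ if it is negative.

{\rm (ii)} If $u\in\Z^3$ spans an isotropic line both modulo $5$ and modulo $7$, then some element of $W$ maps $\{v\in\Z^3:\ 35\mid u\cdot v\}$ onto $G$ or $H$.

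{\rm (iii)} If $v\in\Z^3$ and $-Q(v)$ is a square modulo $35$, then the orbit $Wv$ meets $G\cup H$.
\end{lemma}

\begin{proof}
We have $G=\Lambda_{(1,3,-2)}$ and $H=\Lambda_{(1,-2,-3)}$. The maps
$$(A,B,C)\mapsto(A,B,-C),\qquad(A,B,C)\mapsto(B,-A,C)$$
preserve the condition $5\mid2A+B$, because $2B-A\equiv2(2A+B)\pmod5$. The first changes the sign of the last coordinate of $\ell$. The second sends $(1,3,2)$ and $(1,-3,2)$ to vectors congruent modulo $7$ to $3(1,2,3)$ and $-3(1,-2,-3)$ respectively. This gives (i).

In (ii) we may apply an element of $W$ to make $u$ a multiple of $(2,1,0)$ modulo $5$. The lattice in question is then one of the $\Lambda_\ell$. Part (iii) follows from (ii), Lemma \ref{iso} and the Chinese remainder theorem.
\end{proof}

The next lemma is a version of \cite[Lemma 2.1 and Corollary 2.2]{Oh} for a pair of reflections.

\begin{lemma}\label{axis}
Let $D,m\in\Z^+$, and let $p$ be an odd prime with $p\nmid Dm$. Let $e,a,b\in\Z^3$, with $e$ primitive, satisfy
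$$a\cdot e=b\cdot e=0,\qquad Q(a)=Q(b)\in\{p,2p\},\qquad p\nmid a\cdot b.$$
Let $v_0\in R(D)$ be congruent modulo $m$ to a multiple of $e$, and put
$$S=\{v\in R(D):\ v\cdot e=v_0\cdot e,\ \ v\equiv v_0\pmod m\}.$$
If $p$ divides both $a\cdot v$ and $b\cdot v$ for every $v\in S$, then $D=Q(e)$.
\end{lemma}

\begin{proof}
Consider the reflection
$$\tau_a(v)=v-\frac{2\,a\cdot v}{Q(a)}\,a.$$
Let $v\in S$. Since $v$ is a multiple of $e$ modulo $m$, we have $m\mid a\cdot v$, and hence $pm\mid a\cdot v$. So $v'=\tau_a(v)$ lies in $\Z^3$ and $v'\equiv v\pmod m$. Also $Q(v')=D$ and $v'\cdot e=v\cdot e$. Suppose that a prime $q$ divides all coordinates of $v'$. Then $q\mid D$, so $q\neq p$. As $p\tau_a$ has an integral matrix, $q$ divides all coordinates of $p\tau_a(v')=pv$, which is impossible. Thus $\tau_a(S)\subseteq S$, and likewise $\tau_b(S)\subseteq S$.

Let $\theta$ be the angle between $a$ and $b$. The rational number
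$$2\cos2\theta=\frac{4(a\cdot b)^2}{Q(a)Q(b)}-2$$
has denominator $p^2$, so it is not an algebraic integer. Therefore $\theta/\pi$ is irrational. The map $\tau_a\tau_b$ is a rotation through $2\theta$ about the line $\R e$, so every vector off this line has an infinite orbit. Since $S$ is finite, we get $v_0\in\R e$. Both $v_0$ and $e$ are primitive, whence $v_0=\pm e$.
\end{proof}

\section{Proof of Theorem \ref{Th1}}

Call $D\in\Z^+$ {\it admissible} if $D\equiv1,2,3,5,6\pmod8$ and $-D$ is a square modulo $35$. Such a number has the form $35n-t^2$, so Lemma \ref{equiv} applies to it. Call $D$ {\it exceptional} if it is admissible and $D\notin Q(G)$. The numbers
$$5=35\cdot3-10^2,\qquad 19=35-4^2,\qquad 21=35\cdot2-7^2$$
are exceptional, since $5r^2+7s^2+70w^2$ takes none of the values $10$, $38$, $42$.

Let $D$ be exceptional. By Lemmas \ref{three} and \ref{two}(iii),
\begin{equation}\label{inH}
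R(D)\cap H\ne\emptyset.
\end{equation}
By Lemma \ref{two}(i), every $v=(A,B,C)\in\Z^3$ with $Q(v)=D$ satisfies
\begin{equation}\label{neg}
5\mid2A+B\ \Longrightarrow\ L(v)\subseteq\{(1,-2,\pm3),\ (1,-3,\pm2)\}.
\end{equation}
It follows that
\begin{equation}\label{five}
\text{at most one coordinate of such a vector $v$ is divisible by $5$.}
\end{equation}
Otherwise we could assume $5\mid A$ and $5\mid B$. Then \eqref{neg}, applied to $v$ and to $(A,-B,C)$, would give $L(v)=\emptyset$, contrary to Lemma \ref{iso}.

\begin{lemma}\label{normal}
Let $D$ be exceptional with $5\nmid D$. Put $e=(1,3,3)$ if $7\nmid D$, and $e=(1,2,4)$ if $7\mid D$. Then for each $v\in R(D)$ the orbit $Wv$ contains a vector $(A,B,C)\equiv Ae\pmod{35}$.
\end{lemma}

\begin{proof}
We have $D\equiv\pm1\pmod5$, and the nonzero squares modulo $5$ are $\pm1$. A sum of two of these is $0$ or $\pm2$, so by \eqref{five} no coordinate of $v$ is divisible by $5$. The squares of the three coordinates are not all congruent modulo $5$, since $D\not\equiv\pm3\pmod 5$. After applying an element of $W$, we may therefore write $v=(A,B,C)$ with
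$$B\equiv C\equiv3A\pmod5.$$
Now \eqref{neg} applies both to $v$ and to $(A,C,B)$. So the second and third coordinates of every $\ell\in L(v)$ are negative, that is,
\begin{equation}\label{pair}
L(v)\subseteq\{(1,-2,-3),\ (1,-3,-2)\}.
\end{equation}

If $7\nmid D$, then equality holds in \eqref{pair} by Lemma \ref{iso}. Thus $A\equiv2B+3C\equiv3B+2C\pmod7$, which gives $B\equiv C\equiv3A\pmod7$. Hence $v\equiv A(1,3,3)\pmod{35}$.

If $7\mid D$, then $v$ spans an isotropic line modulo $7$, and this line is orthogonal to $v$. By \eqref{pair}, after interchanging $B$ and $C$ if necessary, we have $v\equiv A(1,-2,-3)\pmod7$. The congruences modulo $5$ and $7$ together give $v\equiv C(2,-4,1)\pmod{35}$. Hence $(C,A,-B)\equiv C(1,2,4)\pmod{35}$.
\end{proof}

\begin{lemma}\label{nineteen}
The only exceptional number coprime to $35$ is $19$.
\end{lemma}

\begin{proof}
Let $D$ be such a number. We apply Lemma \ref{axis} with
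$$p=5,\quad m=7,\quad e=(1,3,3),\quad a=(3,-1,0),\quad b=(3,0,-1).$$
Here $Q(a)=Q(b)=10$ and $a\cdot b=9$. By Lemmas \ref{three} and \ref{normal}, there is $v_0\in R(D)$ congruent to a multiple of $e$ modulo $35$.

Let $v\in S$. By Lemma \ref{normal}, $v\equiv\mu e'\pmod{35}$ for some $e'\in We$ and $\mu\in\Z$, and $\gcd(\mu,35)=1$ as $v$ is primitive. Since $v\equiv v_0\pmod7$, both $a\cdot e'$ and $b\cdot e'$ are multiples of $7$. But they belong to $\{0,\pm6,\pm8,\pm10,\pm12\}$, so they vanish. Therefore $5$ divides $a\cdot v$ and $b\cdot v$. Lemma \ref{axis} now gives $D=Q(e)=19$.
\end{proof}

Lemma \ref{nineteen} already suffices when $\gcd(t,35)=1$. For the other cases we bring in the prime $3$.

\begin{lemma}\label{modthree}
Let $D$ be exceptional, and let $(A,B,C)\in R(D)$ satisfy
\begin{equation}\label{star}
5\mid2A+B\quad\text{and}\quad(A-2B)^2\equiv9C^2\pmod7.
\end{equation}
If $3\mid D$, then $3\mid2A+B$. If $D\equiv2\pmod3$, then $3\mid A-2B$ and $3\mid C$.
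\end{lemma}

\begin{proof}
Changing the sign of $C$ if necessary, we may assume $A-2B\equiv3C\pmod7$. Note also that $A-2B\equiv3(2A+B)\equiv0\pmod5$. So
$$X=\frac{2A+B}5,\qquad Y=\frac{A-2B-3C}7,\qquad Z=\frac{3(A-2B)+5C}{35}$$
are integers. The vectors $(2,1,0)$, $(1,-2,-3)$, $(3,-6,5)$ are pairwise orthogonal, and $Q$ takes the values $5$, $14$, $70$ on them. Hence
$$2D=10X^2+7Y^2+35Z^2\equiv X^2+Y^2-Z^2\pmod3.$$
If $X\equiv\delta Z\pmod3$ with $\delta=\pm1$, then
$$2D=5\left(\frac{2X+7\delta Z}3\right)^2+7Y^2+70\left(\frac{X-\delta Z}3\right)^2$$
is an integral representation, and Lemma \ref{equiv} shows that $D$ is not exceptional. Therefore $X^2\not\equiv Z^2\pmod3$.

If $3\mid D$, then $Z^2-X^2\equiv Y^2$ must be $1$ modulo $3$, so $3\mid X$. If $D\equiv2\pmod3$, then $X^2-Z^2\equiv1-Y^2$ must be $1$ modulo $3$, so $3\mid Y$ and $3\mid Z$. Both assertions follow.
\end{proof}

\begin{lemma}\label{others}
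Let $D$ be exceptional.

{\rm (i)} If $D\equiv2\pmod3$, then $D=5$.

{\rm (ii)} If $3\mid D$ and $35\nmid D$, then $D=21$.
\end{lemma}

\begin{proof}
(i) Choose $v_0\in R(D)\cap H$ by \eqref{inH}. We apply Lemma \ref{axis} with
$$p=3,\quad m=1,\quad e=(2,1,0),\quad a=(1,-2,1),\quad b=(1,-2,-1).$$
Here $Q(a)=Q(b)=6$ and $a\cdot b=4$. For $v=(A,B,C)$ we have $v\cdot e=2A+B$ and
$$5Q(v)-(v\cdot e)^2=(A-2B)^2+5C^2\equiv(A-2B)^2-9C^2\pmod7.$$
Thus \eqref{star} depends only on $Q(v)$ and $v\cdot e$. It holds for $v_0$, and hence for all $v\in S$. By Lemma \ref{modthree}, $3$ divides $a\cdot v$ and $b\cdot v$ for all $v\in S$. So $D=Q(e)=5$.

(ii) By Lemma \ref{nineteen}, exactly one of $5$ and $7$ divides $D$.

{\it Case} 1. $5\mid D$ and $7\nmid D$.

Again choose $v_0\in R(D)\cap H$. We apply Lemma \ref{axis} with
$$p=7,\quad m=1,\quad e=(2,1,0),\quad a=(1,-2,3),\quad b=(1,-2,-3).$$
Here $Q(a)=Q(b)=14$ and $a\cdot b=-4$. Lemma \ref{modthree} gives $15\mid v_0\cdot e$, so every $v=(A,B,C)\in S$ satisfies $15\mid2A+B$.

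Suppose that $L(v)$ contains one of $(1,-3,\pm2)$. Then
$$(B+2A)^2\equiv4(A-3B)^2\equiv16C^2\equiv9C^2\pmod7,$$
and also $5\mid2B-A$. So $(B,-A,C)$ satisfies \eqref{star}, and Lemma \ref{modthree} gives $3\mid2B-A$. Together with $3\mid2A+B$ and $3\mid D$, this makes $A$, $B$ and $C$ multiples of $3$, although $v$ is primitive.

By \eqref{neg} and Lemma \ref{iso} we conclude that $L(v)=\{a,b\}$ for all $v\in S$. Lemma \ref{axis} gives $D=5$, contrary to $3\mid D$. So this case does not occur.

{\it Case} 2. $5\nmid D$ and $7\mid D$.

Put $e=(1,2,4)$, and let $(A,B,C)\in R(D)$ be congruent to $Ae$ modulo $35$. The vectors
$$(A,-B,C)\equiv A(1,-2,4),\qquad(B,-C,A)\equiv A(2,-4,1)\pmod{35}$$
both satisfy \eqref{star}. By Lemma \ref{modthree}, $3\mid2A-B$ and $3\mid2B-C$. Hence $(A,B,C)\equiv Ae\pmod{105}$. In view of Lemma \ref{normal}, every $v\in R(D)$ therefore satisfies
\begin{equation}\label{mod105}
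v\equiv\mu e'\pmod{105}\quad\text{with }e'\in We\text{ and }\gcd(\mu,105)=1.
\end{equation}

Choose $v_0\in R(D)$ congruent to a multiple of $e$ modulo $105$. We apply Lemma \ref{axis} with
$$p=5,\quad m=21,\quad a=(2,-1,0),\quad b=(0,2,-1).$$
Here $Q(a)=Q(b)=5$ and $a\cdot b=-2$. Let $v\in S$, and take $e'$ as in \eqref{mod105}. Then $a\cdot e'$ and $b\cdot e'$ are multiples of $21$ of absolute value at most $10$, so they vanish. Hence $5$ divides $a\cdot v$ and $b\cdot v$, and we obtain $D=Q(e)=21$.
\end{proof}

The last lemma is an analogue of a theorem of K. Ono and K. Soundararajan \cite{OS} on the form $x^2+y^2+10z^2$. We deduce it from Lemma \ref{nineteen} with the neighbour construction of M. Kneser \cite{Kn}.

\begin{lemma}\label{sqfree}
Every exceptional number is squarefree.
\end{lemma}

\begin{proof}
Suppose that $D$ is exceptional and $p^2\mid D$ for a prime $p$. Then $p$ is odd and $D/p^2\equiv D\pmod8$, so $D=Q(v)$ for some $v\in p\Z^3$. For $p=5$ this contradicts \eqref{five}. For $p=7$, Lemma \ref{iso} lets us move $v$ by an element of $W$ to a vector $(A,B,C)\in7\Z^3$ with $5\mid2A+B$. This vector lies in $G$, again a contradiction.

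Now let $p\nmid35$. The number $19p^2$ is admissible, so by Lemma \ref{nineteen} it equals $Q(g)$ for some $g\in G$. We have $g\notin p\Z^3$, because $19\notin Q(G)$. Put
$$K=\{v\in\Z^3:\ p\mid v\cdot g\},\qquad M=K+\Z\,\frac gp.$$
The lattice $K$ has index $p$ in both $\Z^3$ and $M$, and all inner products in $M$ are integers. Thus $M$ is a positive definite integral lattice of rank $3$ and determinant $1$, and so it has an orthonormal basis.

Note that $p\Z^3\subseteq M$ and $pM\subseteq\Z^3$. Hence $u=p(1,3,5)$ lies in $M$ but not in $5M$ or $7M$, and $35\mid Q(u)$. By Lemma \ref{two}(ii), the lattice
$$\Lambda=\{v\in M:\ 35\mid u\cdot v\}$$
is isometric to $G$ or $H$. It contains $g/p$, and $Q(g/p)=19$, so it is isometric to $H$. As $p\Lambda\subseteq G$, we get $p^2Q(H)\subseteq Q(G)$.

Finally, $D/p^2$ is admissible, so it lies in $Q(G)\cup Q(H)$ by Lemmas \ref{three} and \ref{two}(iii). Therefore $D\in Q(G)$, a contradiction.
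\end{proof}

\medskip
\noindent{\it Proof of Theorem} \ref{Th1}. By Lemma \ref{equiv}, we must decide whether $N\in Q(G)$. A vector $v\in\Z^3$ with $4\mid Q(v)$ lies in $2\Z^3$, and $G\cap2\Z^3=2G$. Hence an integer $D$ lies in $Q(G)$ if and only if $4D$ does. Since $5$, $19$ and $21$ are exceptional and $Q(G)\subseteq\N\setminus E$, condition \eqref{crit} is necessary.

Conversely, assume \eqref{crit}, and suppose that $N\notin Q(G)$. Then $N>0$. Write $N=4^kD$ with $4\nmid D$, so that $D$ is exceptional. By Lemma \ref{sqfree}, no square of an odd prime divides $N$. Thus \eqref{hyp} holds, and it remains true with $D$ in place of $N$.

If $D\equiv1\pmod3$, then \eqref{hyp} forces $\gcd(D,35)=1$, and $D=19$ by Lemma \ref{nineteen}. If $D\equiv2\pmod3$, then $D=5$ by Lemma \ref{others}(i). If $3\mid D$, then \eqref{hyp} forces $35\nmid D$, and $D=21$ by Lemma \ref{others}(ii). Each case contradicts \eqref{crit}.

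If $\gcd(t,35)=1$, then the last two symbols in \eqref{hyp} equal $1$ and $N$ is coprime to $35$. This gives the final assertion. \qed

\begin{remark}
Remark \ref{Rem1} shows that $70$, $105$, $115$ and $301$ are also exceptional. We have not determined all squarefree exceptional numbers that violate \eqref{hyp}.
\end{remark}

\section{Proof of Theorem \ref{Th2}}

\noindent{\it Proof of Theorem} \ref{Th2}(i). Let $n\in\Z^+$ with $16\nmid n$. We choose $t$ as in \cite{WS}, and put $N=35n-t^2$.

{\it Case} 1. $n\equiv1,2\pmod4$ or $n\equiv4\pmod8$.

Take $t=1$. For $n\equiv1,2,4,5,6\pmod8$ we have $N\equiv2,5,3,6,1\pmod8$ respectively. Also $N\geqslant34$. So \eqref{crit} holds.

{\it Case} 2. $n\equiv3\pmod4$ or $n\equiv8\pmod{16}$.

Take $t=4$. Then $N\equiv1\pmod4$ or $N\equiv8\pmod{16}$, and $N\geqslant89$. So \eqref{crit} holds again.

In both cases Theorem \ref{Th1} gives a solution of \eqref{sys}. An arbitrary positive integer has the form $16^kn$ with $16\nmid n$, and we multiply a solution for $n$ by $4^k$. \qed

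\medskip
\noindent{\it Proof of Theorem} \ref{Th2}(ii). Modulo $35$, the sequence $19\cdot4^k$ $(k=0,1,2,\ldots)$ has period $6$ and begins with $19,6,24,26,34,31$. Hence $19\cdot4^k\equiv-1\pmod{35}$ exactly when $k\equiv4\pmod6$, and $19\cdot4^k\equiv-16\pmod{35}$ exactly when $6\mid k$. Now apply the last assertion of Theorem \ref{Th1}. \qed

\begin{remark}
Theorem \ref{Th1} also reduces the 1-3-5 conjecture to the range $n\leqslant10^{10}$, which Q.-H. Hou had checked earlier (see \cite{WS}). To see this, let $n>10^{10}$ with $16\nmid n$, and put $\alpha=(34n)^{1/4}>763$. Consider integers $m$ in $I=[\alpha,\,1.00725\alpha]$, taken odd in Case 1 and even in Case 2. As $34\cdot1.00725^4<34.998$, the number $N=35n-m^4$ exceeds $21$. It has the same residue modulo $16$ as before, so it satisfies \eqref{crit}. Any solution of \eqref{sys} with $t=m^2$ has $x,y,z\geqslant0$, since otherwise the Cauchy--Schwarz inequality gives $t<\sqrt{34n}$. It remains to arrange \eqref{hyp}.

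If $\alpha\geqslant828$, then $I$ contains three consecutive integers of the required parity, and one of them is coprime to $35$. Otherwise $I$ contains two such integers $m$ and $m+2$ with $763<m<830$. If neither is coprime to $35$, then $m\in\{775,798,810\}$. In that event neither is divisible by $35$, and exactly one is divisible by $3$. The two values of $N$ then differ modulo $3$, so one of them satisfies \eqref{hyp}.
\end{remark}

\section{Proof of Theorem \ref{Th3}}

We follow the method of W. Duke and R. Schulze-Pillot \cite{DS}. It uses the following bound, due to H. Iwaniec \cite{I} for squarefree indices and extended to other indices in \cite{DS}.

\begin{lemma}\label{cusp}
Let $\nu,M\in\Z^+$ with $4\mid M$, and let $\sum_{m\geqslant1}c(m)e^{2\pi im\tau}$ be a cusp form of weight $\nu+3/2$ for $\Gamma_1(M)$. If $m$ runs over positive integers in which the prime factors of $M$ occur to bounded powers, then $c(m)\ll m^{\nu/2+13/28+\ve}$ for every $\ve>0$.
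\end{lemma}

\noindent{\it Proof of Theorem} \ref{Th3}. Let $16\nmid n$, and choose $t\in\{1,4\}$ and $N$ as in the proof of Theorem \ref{Th2}(i). Then $\gcd(N,35)=1$ and $16\nmid N$. By Lemma \ref{equiv}, the form $f(r,s,w)=5r^2+7s^2+70w^2$ represents $2N$.

The genus of $f$ consists of one spinor genus, and $2$ is its only anisotropic prime \cite[Section 4]{WS}. By \cite{DS} (see also \cite[Section 2]{WS}), the number of representations of $2N$ by $f$ is therefore $\gg N^{1/2-\ve}$. Let $X_n$ be the set of those satisfying \eqref{signs}. Changing the signs of $r$ and $s$ shows that $X_n$ contains exactly a quarter of all the representations.

Let $P$ be a homogeneous harmonic polynomial in three variables of degree $\nu\geqslant1$. Consider the series
$$\sum P\bigl(\sqrt5\,r,\sqrt7\,s,\sqrt{70}\,w\bigr)\,e^{2\pi if(r,s,w)\tau},$$
taken over all $(r,s,w)\in\Z^3$ satisfying \eqref{signs}. By \cite[Section 2]{Sh}, it is a cusp form of weight $\nu+3/2$ for $\Gamma_1(M)$, where $M$ has no prime factors other than $2$, $5$ and $7$. By Lemma \ref{cusp}, the mean value of $P$ over the points
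$$\frac1{\sqrt{2N}}\bigl(\sqrt5\,r,\sqrt7\,s,\sqrt{70}\,w\bigr),\qquad(r,s,w)\in X_n,$$
is $O(N^{-1/28+2\ve})$. By Weyl's criterion, these points become equidistributed on the unit sphere as $n\to\infty$.

For large $n$, one of these points is so close to $(1,0,0)$ that $r>4$ and $r>5|s|$. The integer solution of \eqref{sys} given by \eqref{xyz} then has
$$x=\frac{2t+5r-21s}{70}>0,\quad y=\frac{6t+15r+7s}{70}>0,\quad z=\frac{t-r}7<0.$$
Hence $n=x^2+y^2+|z|^2+|w|^2$ with $x+3y-5|z|=t$. \qed

\begin{thebibliography}{99}

\bibitem{DS} W. Duke and R. Schulze-Pillot, {\it Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. {\bf 99} (1990), 49--57.

\bibitem{G} C. F. Gauss, {\it Disquisitiones Arithmeticae}, Fleischer, Leipzig, 1801.

\bibitem{I} H. Iwaniec, {\it Fourier coefficients of modular forms of half-integral weight}, Invent. Math. {\bf 87} (1987), 385--401.

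\bibitem{Kn} M. Kneser, {\it Klassenzahlen definiter quadratischer Formen}, Arch. Math. {\bf 8} (1957), 241--250.

\bibitem{MRT} A. Machiavelo, R. Reis and N. Tsopanidis, {\it Report on Zhi-Wei Sun's 1-3-5 conjecture and some of its refinements}, J. Number Theory {\bf 222} (2021), 21--29; arXiv:2005.13526.

\bibitem{MT} A. Machiavelo and N. Tsopanidis, {\it Zhi-Wei Sun's 1-3-5 conjecture and variations}, J. Number Theory {\bf 222} (2021), 1--20; with a correcting addendum in arXiv:2003.02592.

\bibitem{Oh} B.-K. Oh, {\it Ternary universal sums of generalized pentagonal numbers}, J. Korean Math. Soc. {\bf 48} (2011), 837--847; arXiv:0911.1181.

\bibitem{OS} K. Ono and K. Soundararajan, {\it Ramanujan's ternary quadratic form}, Invent. Math. {\bf 130} (1997), 415--454.

\bibitem{SW} Y.-F. She and H.-L. Wu, {\it Sums of four squares with a certain restriction}, Bull. Aust. Math. Soc. {\bf 104} (2021), 218--227.

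\bibitem{Sh} G. Shimura, {\it On modular forms of half integral weight}, Ann. of Math. {\bf 97} (1973), 440--481.

\bibitem{S17} Z.-W. Sun, {\it Refining Lagrange's four-square theorem}, J. Number Theory {\bf 175} (2017), 167--190.

\bibitem{S19} Z.-W. Sun, {\it Restricted sums of four squares}, Int. J. Number Theory {\bf 15} (2019), 1863--1893.

\bibitem{WS} H.-L. Wu and Z.-W. Sun, {\it On the 1-3-5 conjecture and related topics}, Acta Arith. {\bf 193} (2020), 253--268.

\end{thebibliography}
\end{document}
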